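\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[The Lagrangian phase operator with optimal data]{The Dirichlet Problem for the Lagrangian Phase Operator: Critical Phase and Optimal Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ul}{\underline{u}}
\newcommand{\Al}{\underline{A}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
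\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
We solve the Dirichlet problem for the Lagrangian phase operator on domains in $\R^n$ and $\C^n$ for variable phases in the full range $h\geq (n-2)\frac{\pi}{2}$. If the domain and the boundary values are $C^3$, a solution in $C^{2,\alpha}(\Ob)$ exists exactly when a subsolution does. The phase is assumed to be $C^1$, except in the complex case when it attains the critical value, where it is assumed to be $C^{1,1}$. Examples show that the range of the phase is optimal, and that each regularity assumption is optimal in the H\"older scale.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary regularity and the solvability of the Lagrangian phase equation. Let $n\geq2$, and let $\Omega$ be a bounded domain in $\R^n$ or $\C^n$. Write $\cH u$ for the Hessian $D^2u$ in the real case and for the complex Hessian $(u_{i\bar j})$ in the complex case, and let $\la_1\geq\dots\geq\la_n$ be its eigenvalues. The problem is
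\begin{equation}\label{DP}
\begin{aligned}
F(\cH u):=\sum_{i=1}^n\arctan\la_i&=h(x)\quad\text{in }\Omega,\\
u&=\phi\quad\text{on }\p\Omega.
\end{aligned}
\end{equation}
A \emph{subsolution} is a function $\ul\in C^2(\Ob)$ with $F(\cH\ul)\geq h$ in $\Omega$ and $\ul=\phi$ on $\p\Omega$. The value
\[
\Theta:=(n-2)\frac{\pi}{2}
\]
is called critical. Yuan \cite{Y} showed that $\{F\geq c\}$ is convex for $c\geq\Theta$.

Collins--Picard--Wu \cite{CPW}, building on Caffarelli--Nirenberg--Spruck \cite{CNS}, Guan \cite{G} and Trudinger \cite{T}, proved that a $C^4$ subsolution yields a solution when $\p\Omega$ and $\phi$ are $C^4$, $h$ is $C^2$, and $\min h>\Theta$. Their proof uses the concavity of $-e^{-KF}$ for a constant $K$ which blows up as $\min h\to\Theta$. We allow $h$ to attain $\Theta$, and we remove one derivative from the data. In the real case we prove

\begin{thm}\label{thm:real}
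Let $\Omega\subset\R^n$ be a bounded $C^3$ domain, let $\phi\in C^3(\p\Omega)$, and let $h:\Ob\to[\Theta,n\frac\pi2)$ be of class $C^1(\Ob)$. Then \eqref{DP} has a solution in $C^2(\Ob)$ if and only if it has a subsolution. The solution is unique and lies in $C^{2,\alpha}(\Ob)$ for every $\alpha<1$. It is smooth on $\Ob$ if $\Omega$, $\phi$ and $h$ are smooth.
\end{thm}

The complex counterpart is

\begin{thm}\label{thm:complex}
Let $\Omega\subset\C^n$ be a bounded $C^3$ domain, let $\phi\in C^3(\p\Omega)$, and let $h:\Ob\to[\Theta,n\frac\pi2)$. Suppose that either
\begin{enumerate}
\item[(a)] $h\in C^1(\Ob)$ and $\min h>\Theta$, or
\item[(b)] $h\in C^{1,1}(\Ob)$.
\end{enumerate}
Then all the conclusions of Theorem~\ref{thm:real} hold.
\end{thm}

No condition is placed on the set $\{h=\Theta\}$. In particular, $h$ may reach $\Theta$ on $\p\Omega$ with nonzero normal derivative. The hypotheses are sharp, and the difference between the two theorems is genuine.

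\begin{thm}\label{thm:sharp}
Let $n\geq2$. In each of the following classes there are data, with $h<n\frac\pi2$, for which \eqref{DP} has a subsolution but no solution in $C^2(\Ob)$. Items (1)--(4) hold in both $\R^n$ and $\C^n$.
\begin{enumerate}
\item $\Omega$ is an annulus, $\phi$ is smooth, and $h$ is any given constant in $(-n\frac\pi2,\Theta)$.
\item $\Omega$ is a ball, $\phi\in C^{2,1}$, and $h>\Theta$ is constant.
\item $\p\Omega\in C^{2,1}$, $\phi$ is the restriction of a smooth function, and $h>\Theta$ is constant.
\item $\Omega$ is a ball, $\phi$ is smooth, and $h$ is Lipschitz with $\min h>\Theta$.
\item $\Omega$ is a ball in $\C^n$, $\phi$ is smooth, and $h\in C^{1,\alpha}(\Ob)$ for any given $\alpha\in(0,1)$, with $h\geq\Theta$ and equality only at the center. Here there is no solution even in $C^2(\Omega)\cap C(\Ob)$.
\end{enumerate}
\end{thm}

Both equations come from geometry. In the real case $h$ is the Lagrangian angle of the graph of $Du$, and constant $h$ gives the special Lagrangian graphs of Harvey--Lawson \cite{HL}. In the complex case \eqref{DP} is the local form of the deformed Hermitian--Yang--Mills equation, their mirror \cite{LYZ,CJY}.

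Let us compare these theorems with the work that followed \cite{CPW}. Continuous boundary values were treated, for $\min h>\Theta$, by Dinew--Do--T\^o \cite{DDT} and Bhattacharya \cite{B}. Lu \cite{Lu} solved the real problem on strictly convex domains for $h\in C^{1,1}$ with $h\geq\Theta$; his solutions are classical inside and Lipschitz up to the boundary. Interior estimates in the real case are now known for Lipschitz $h\geq\Theta$, by Zhou \cite{Z}, Ding \cite{D} and Chen--Zhou--Zhu \cite{CZZ}; see also Bhattacharya--Mooney--Shankar \cite{BMS}. Items (4) and (5) show that these do not extend to the boundary, or to $\C^n$. For \emph{constant} critical phase, smoothness up to the boundary was proved by Lei--Li \cite{LL} in the real case. It also follows, in both cases, from the general theory of Pidaparthy--Rubinstein \cite{PR}, whose $C^2$ estimate is for $C^4$ data. Fu--Yau--Zhang \cite{FYZ} solved the constant critical equation on closed K\"ahler manifolds. Singular real solutions with subcritical phase are due to Nadirashvili--Vl\u{a}du\c{t} \cite{NV} and Wang--Yuan \cite{WY}; item (1) is only an elementary complement to these. For the real Monge--Amp\`ere equation, X.-J. Wang \cite{W} identified $C^3$ as the optimal boundary regularity, and items (2) and (3) are analogues of his examples. To our knowledge, Theorems~\ref{thm:real} and \ref{thm:complex} are new for smooth variable phases attaining $\Theta$, and are also new for $C^1$ phases with $\min h>\Theta$.

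There are three main difficulties. First, $h$ cannot be differentiated twice, and the linearized operator may degenerate in all directions at once. We bound the Hessian by an integral method, as Chen--He \cite{CH} did for the complex Monge--Amp\`ere equation. The test function is of Hou--Ma--Wu type \cite{HMW}, but is built from squares of tangential derivatives, a device familiar from boundary estimates \cite{CKNS,ITW}. Second, Trudinger's barrier \cite{T} for the double normal derivative needs $C^4$ boundary data and $C^2$ phase. We use it at a small scale $r$, where it gives an error $o(r)$, and finish with a Hopf-type barrier on a box of width $r$ and height $r^2$. Third, the complex gradient estimate at the critical phase is borderline under scaling. We prove uniform convergence of supercritical approximations by doubling variables in the manner of Ishii--Lions \cite{IL}, and then use one approximation as a subsolution very close to the solution. The inequality $|Dh|^2\leq C(h-\Theta)$ enters here, as it does in \cite{BMS}. For complex Hessian equations, a gradient estimate without blow-up is given in \cite{CL}.

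Section~\ref{sec:angle} contains the pointwise inequalities. Section~\ref{sec:DP} proves Theorems~\ref{thm:real} and \ref{thm:complex}(a), Section~\ref{sec:complex} proves Theorem~\ref{thm:complex}(b), and Section~\ref{sec:examples} proves Theorem~\ref{thm:sharp}.

\section{The Angle Operator and Its Linearization}\label{sec:angle}

We treat the two settings together. In the real case $\p_i=\p_{\bar i}=\p/\p x_i$, and Hermitian means symmetric. In both cases $x_a$ are the real coordinates and $D$ is the Euclidean gradient. For a Hermitian matrix $A$ set
\[
G=(I+A^2)^{-1},\qquad G_i=\frac1{1+\la_i^2},\qquad \cF=\tr G,\qquad \epsilon=F(A)-\Theta .
\]
The first lemma is well known; compare \cite[Lemma 2.1]{CPW}.

\begin{lem}\label{lem:cone}
Suppose that $F(A)\geq\Theta$.
\begin{enumerate}
\item $\la_{n-1}\geq|\la_n|$. Hence $\tr A\geq0$, $\|A\|=\la_1$, and $\la_i+\la_j\geq0$ for $i\neq j$.
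\item If $\la_n<0$, then $\sum_i1/\la_i\leq0$ and $\epsilon\leq\frac\pi2\sqrt{\cF}$.
\item The set $\{F\geq F(A)\}$ is convex. Hence $\tr G(B-A)\geq0$ whenever $F(B)\geq F(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta_i=\arccot\la_i\in(0,\pi)$ and $\beta=\pi-\theta_n$. Then
\begin{equation}\label{beta}
\beta=\epsilon+\sum_{i<n}\theta_i .
\end{equation}
Thus $\theta_{n-1}\leq\pi-\theta_n$, which gives (1). If $\la_n<0$ then $\beta<\frac\pi2$, so $-1/\la_n=\tan\beta\geq\sum_{i<n}1/\la_i$. Also $\cF\geq\sin^2\beta$. This gives (2). Item (3) is \cite[Lemma 2.1]{Y} together with the Schur--Horn theorem.
\end{proof}

In the next lemma it is important that the factor $\frac12$ does not depend on $\Al$.

\begin{lem}\label{lem:sub}
Suppose that $\|\Al\|\leq K$ and $\Theta\leq F(A)\leq F(\Al-\delta I)$, where $\delta>0$. Then $\tr G(\Al-A)\geq\delta\cF$. Moreover, there is $c(n,K)>0$ such that
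\[
\tr G(\Al-A)\geq\tfrac12\epsilon\qquad\text{if }\cF\leq c(n,K).
\]
Consequently $\tr G(\Al-A)\geq c(n,K,\delta)(\cF+\epsilon)$.
\end{lem}

\begin{proof}
The first claim is Lemma~\ref{lem:cone}(3). Since $\la_n\leq K$, if $\cF$ is small then $\la_n=-\cot\beta$ with $\beta$ small. Diagonalize $A$, and let $A_*$ be obtained by replacing $\la_n$ by $-\cot\beta_*$, where $\beta_*=\beta-\epsilon>0$. By \eqref{beta}, $F(A_*)=\Theta$, so $\tr G_*(\Al-A_*)\geq0$ for $G_*=(I+A_*^2)^{-1}$. Subtracting this,
\[
\tr G(\Al-A)\geq(\sin^2\beta-\sin^2\beta_*)\Al_{nn}+\tfrac12(\sin2\beta-\sin2\beta_*)\geq\epsilon(\cos2\beta-2K\beta).\qedhere
\]
\end{proof}

For a Hermitian matrix $B$ of any size, let $\vartheta(B)=\sum_i\arccot\la_i(B)$. This function is smooth, Lipschitz and decreasing.

\begin{lem}\label{lem:block}
Let $B=\begin{pmatrix}B'&\zeta\\ \zeta^*&B_{nn}\end{pmatrix}$. Then $\vartheta(B')<\vartheta(B)$. If $|\zeta|\leq K$, then for constants $c,C>0$ depending only on $K$,
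\[
\frac{c}{1+B_{nn}^+}\leq\vartheta(B)-\vartheta(B')\leq\frac{C}{1+B_{nn}^+}.
\]
\end{lem}

\begin{proof}
Let $G'=(I+B'^2)^{-1}$. Taking arguments in the Schur complement formula for $\det(B+\ii I)$ gives
\[
\vartheta(B)-\vartheta(B')=\arccot\frac{B_{nn}-\zeta^*B'G'\zeta}{1+\zeta^*G'\zeta}.
\]
The branch is fixed by continuity from $\zeta=0$. Now use $\|G'\|,\|B'G'\|\leq1$.
\end{proof}

For the rest of this section, $u$ is a smooth function with $F(\cH u)=h\geq\Theta$, and $A=\cH u$. Pointwise formulas are written in orthonormal coordinates in which $A$ is diagonal at the point. Set
\[
Lw=\tr(G\,\cH w),\qquad|\nabla w|^2=\sum_iG_i|w_i|^2,\qquad V=\sqrt{\det(I+A^2)}.
\]
Differentiating the equation gives
\begin{equation}\label{diff}
Lu_k=h_k,\qquad Lu_{k\bar k}=h_{k\bar k}+\sum_{j,l}(\la_j+\la_l)G_jG_l|u_{j\bar lk}|^2 .
\end{equation}
The matrices $I\pm\ii A$ are Jacobians, so their cofactor matrices $Ve^{\pm\ii h}(G\mp\ii AG)$ are divergence free. Cancelling the exponentials and adding the two identities gives $\sum_j\p_j(VG_{kj})=-V\sum_j(AG)_{kj}h_j$. Therefore
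\begin{equation}\label{div}
\Big|VLw-\sum_{j,k}\p_j(VG_{kj}w_{\bar k})\Big|\leq V|Dh||\nabla w| .
\end{equation}

The following inequality takes the place of concavity. Put
\[
P=\sum_k(\la_k^+)^3,\qquad S=P^{1/3},\qquad b=\log S,\qquad\mu_k=\sqrt{1+\la_k^2}.
\]
Note that $P$ is a $C^2$ function of $A$, and that $\|A\|\leq S\leq n\|A\|$.

\begin{lem}\label{lem:third}
On $\{S>1\}$ there is a $C^1$ vector field $Z$ with $|\sum_kZ^kw_k|\leq C_n|Dh||\nabla w|$ for all $w$, and such that
\[
Lb\geq\frac1V\re\sum_k\p_k(VZ^k)-C_n|Dh|^2-C_n\sum_k\frac{|b_k|^2}{S\mu_k}.
\]
Here $C_n$ depends only on $n$.
\end{lem}

\begin{proof}
In this proof all constants depend only on $n$. Write $p_k=\la_k^+$, so that $p_k^2/P\leq1/S$. Note that $\mu_k\leq2S$. Let $\gamma_{jl}=(p_j^2-p_l^2)/(\la_j-\la_l)$, with $\gamma_{jl}=2p_j$ if $\la_j=\la_l$. Then $0\leq\gamma_{jl}\leq2S$. By \eqref{diff},
\begin{equation}\label{PLb}
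\begin{aligned}
P\,Lb={}&\sum_kp_k^2h_{k\bar k}+\sum_{k,j,l}p_k^2(\la_j+\la_l)G_jG_l|u_{j\bar lk}|^2\\
&+\sum_{i,j,l}G_i\gamma_{jl}|u_{j\bar li}|^2-3P|\nabla b|^2 .
\end{aligned}
\end{equation}
Let $H=(A^+)^2/P$ and $Z^k=\sum_lH_{lk}h_{\bar l}$. Then $|Z^k|\leq|Dh|/S$, which gives the stated bound on $Z$. Also
\begin{equation}\label{divZ}
\frac PV\sum_k\p_k(VZ^k)=\sum_kp_k^2h_{k\bar k}+\sum_kp_k^2h_{\bar k}\big((\log V)_k-3b_k\big)+\sum_{i,j}\gamma_{ji}u_{j\bar ii}h_{\bar j}.
\end{equation}
The last sum is bounded in modulus by $\frac12\sum_{i,j}G_i\gamma_{ji}|u_{j\bar ii}|^2+CP|Dh|^2$. So it is absorbed by half of the terms with $l=i$ in the third sum of \eqref{PLb}. Further, $3p_k^2|h_k||b_k|\leq CP(|Dh|^2+|b_k|^2/S^2)$.

Of what remains in the third sum of \eqref{PLb}, we keep the terms with $j=l$. In the second sum we keep the terms with $j=l$ and those with $l=k\neq j$. The discarded terms are nonnegative by Lemma~\ref{lem:cone}(1). It therefore suffices to prove, for each $i$ and each $k$,
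\begin{align}
\sum_jc_{ij}p_j|u_{j\bar ji}|^2&\geq3P|b_i|^2\Big(1-\frac{C\mu_i}S\Big),\label{claim1}\\
2Q_k-|(\log V)_k||h_k|&\geq-C\Big(\frac{|b_k|^2}S+S|Dh|^2\Big),\label{claim2}
\end{align}
where $Q_k=\sum_j\la_jG_j^2|u_{j\bar jk}|^2$, $c_{ii}=1$, and $c_{ij}=2+p_j(\la_i+\la_j)G_j$ for $j\neq i$.

We have $c_{ij}\geq1$. If $p_j>0$ and $j\ne i$, then $3-c_{ij}=(1-\la_i\la_j)G_j\leq\mu_i/\mu_j$. Thus $1/c_{ij}\leq\frac13+\mu_i/\mu_j$ whenever $p_j>0$, and so $\sum_jp_j^3/c_{ij}\leq\frac P3(1+C\mu_i/S)$. Since $Pb_i=\sum_jp_j^2u_{j\bar ji}$, the Cauchy--Schwarz inequality gives \eqref{claim1}.

For \eqref{claim2}, put $y_j=\la_jG_ju_{j\bar jk}$, so that $(\log V)_k=\sum_jy_j$. If $\la_n\geq0$ then $Q_k\geq|y|^2/S$, and \eqref{claim2} follows. If $\la_n<0$, then $h_k=\sum_jy_j/\la_j$, and Lemma~\ref{lem:cone}(2) gives
\[
\begin{aligned}
Q_k=\sum_j\frac{|y_j|^2}{\la_j}&=\sum_{j<n}\frac{|y_j-y_n|^2}{\la_j}+2\re(\bar y_nh_k)-|y_n|^2\sum_j\frac1{\la_j}\\
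&\geq\frac1S\sum_{j<n}|y_j-y_n|^2-2|y||h_k| .
\end{aligned}
\]
Now $Pb_k=\sum_{j<n}(p_j+p_j^3)y_j$, and these coefficients have sum at least $P$. Hence $|y_n|\leq|b_k|+\max_j|y_j-y_n|$. It follows that $Q_k\geq c|y|^2/S-C|b_k|^2/S-2|y||h_k|$, which implies \eqref{claim2}.
\end{proof}

\section{The Dirichlet Problem}\label{sec:DP}

The difference of two solutions satisfies a linear, locally uniformly elliptic equation with no lower order terms. So solutions in $C^2(\Omega)\cap C(\Ob)$ are unique, and the usual comparison principle holds. A solution in $C^2(\Ob)$ is itself a subsolution. Our task is thus existence and regularity. Let $d$ be the distance to $\p\Omega$; it is $C^3$ near $\p\Omega$.

\subsection{Properties of the Subsolution}

\begin{lem}
If there is a subsolution, then there are $\delta>0$ and $\ul\in C^3(\Ob)$, equal to $\phi$ on $\p\Omega$, such that $\Al=\cH\ul$ satisfies
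\begin{equation}\label{strict}
F(\Al-\delta I)\geq h+\delta\quad\text{on }\Ob .
\end{equation}
\end{lem}

\begin{proof}
Let $u_0$ be a subsolution and $L_0$ the linearized operator at $u_0$. For large $N$, the function $w_1=e^{-Nd}-1$ satisfies $L_0w_1>0$ on a collar $\{d\leq d_0\}$. Take $R>\max_{\Ob}|x|$ and $w_2=\kappa(|x|^2-R^2)$, with $\kappa>0$ so small that $w_2>w_1$ on $\{d=d_0\}$. A regularized maximum of $w_1$ and $w_2$, extended by $w_2$, is a function $w\in C^2(\Ob)$ with $L_0w>0$ on $\Ob$ and $w=0$ on $\p\Omega$. Then $F(\cH(u_0+tw))>h$ on $\Ob$ for small $t>0$. Approximate $u_0+tw$ in $C^2(\Ob)$ by smooth functions. Finally, restore the boundary values using an extension operator which is bounded from $C^k(\p\Omega)$ to $C^k(\Ob)$ for $k=2,3$.
\end{proof}

In the a priori estimates we assume \eqref{strict} and $h\geq\Theta$, and $u\in C^2(\Ob)\cap C^3(\Omega)$ is a solution. The constants $c,C>0$ depend on $\Omega$, $\ul$, $\delta$, $\|h\|_{C^1}$ and a modulus of continuity $\omega$ of $Dh$. We take $\omega$ concave with $\omega(t)\geq t$, and enlarge it when convenient. Put $v=u-\ul$ and $\epsilon=h-\Theta$. Then
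\begin{equation}\label{Lv}
-Lv\geq c(\cF+\epsilon),\qquad\epsilon\leq C\sqrt{\cF}.
\end{equation}
The first inequality is Lemma~\ref{lem:sub}. The second is Lemma~\ref{lem:cone}(2) when $\la_n<0$. When $\la_n\geq0$ it holds because $\la_n\leq\|\Al\|$ gives $\cF\geq c$.

\subsection{Zeroth and First Order Estimates}

Let $\overline u$ be the harmonic extension of $\phi$. Since $\Delta u\geq0$, we have $\ul\leq u\leq\overline u$. Hence
\begin{equation}\label{C0}
0\leq v\leq C_0d\quad\text{in }\Omega,\qquad|Du|\leq C\quad\text{on }\p\Omega .
\end{equation}

\begin{prop}\label{prop:grad}
In the real case, $|Du|\leq C$. In the complex case the same holds if $\min h>\Theta$, with $C$ depending also on $\min h-\Theta$.
\end{prop}

\begin{proof}
If $\min h>\Theta$, then $\cF\geq c$ by \eqref{Lv}. So $L(\pm u_{x_a}+C|x|^2)\geq0$, and \eqref{C0} applies.

In the real case we follow Lu \cite{Lu}. Let $\hat u=u-\min u+1$, and suppose that $|Du|+\kappa\hat u^2$ has an interior maximum at which $|Du|\geq1/\kappa$. There $Du$ is an eigenvector of $A$ with eigenvalue $-2\kappa\hat u|Du|$, so $|\nabla u|^2\geq\kappa^{-2}(1+4\hat u^2)^{-1}$. Since $L|Du|\geq-|Dh|$ and $|Lu|\leq n$, we get $0\geq-C-C\kappa+c/\kappa$. This is false for small $\kappa$.
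\end{proof}

\subsection{Tangential Derivatives}

Fix a $C^2$ vector field $\nu$ on $\Ob$ with $|\nu|\leq1$ and $\nu=Dd$ near $\p\Omega$. The vector fields $X_a=\p/\p x_a-\nu_a\nu$ are tangent to $\p\Omega$, so their flows preserve $\Ob$. Apply Taylor's formula to $h-\Theta\geq0$ along these flows, and along segments. This gives
\begin{equation}\label{glaeser}
|X_ah|\leq\frac\epsilon t+C\omega(t)\quad(t>0),\qquad|Dh|\leq\frac\epsilon t+C\omega(t)\quad(0<t\leq d).
\end{equation}
Define
\[
M=1+\max_{\Ob}|Du|,\quad\psi=\sum_a(X_av)^2,\quad E=\sum_a|\nabla(X_av)|^2,\quad E_0=\sum_a|\nabla u_{x_a}|^2 .
\]
Then $\psi=0$ on $\p\Omega$, and $|\nabla\psi|^2\leq4\psi E$.

\begin{lem}\label{lem:tan}
We have $E_0\geq1-\cF$. For every $C^2$ vector field $X$,
\begin{equation}\label{LX}
|L(Xv)-Xh|\leq C_X\big(\sqrt{\cF E_0}+M\cF\big).
\end{equation}
Moreover, with constants independent of $M$,
\begin{equation}\label{Lpsi}
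L\psi\geq E+c(1+E_0)-CM\sum_a|X_ah|-CM^2\cF .
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{LX} follows from the product rule and $Lv_{x_a}=h_{x_a}+O(\cF)$. We next claim that
\begin{equation}\label{E0}
1+E_0\leq C(E+M^2\cF).
\end{equation}
Fix $x$, and let $\xi$ be a constant real unit vector. If $\xi\perp\nu(x)$, then $\sum_a\xi_aX_a=\xi$ at $x$. So at $x$,
\begin{equation}\label{xi}
|\nabla D_\xi u|^2\leq2E+CM^2\cF .
\end{equation}
In the real case, $|\nabla D_\xi u|^2=1-\langle G\xi,\xi\rangle\in[1-\cF,1]$ for every unit $\xi$. This gives $E_0\geq1-\cF$ and \eqref{E0}.

In the complex case, $\p_i(D_\xi u+\ii D_{J\xi}u)=2\la_i\bar\xi^i$. Hence
\[
4(1-\cF)\leq\sum_iG_i\big|\p_i(D_\xi u+\ii D_{J\xi}u)\big|^2\leq4 .
\]
The lower bound gives $E_0\geq1-\cF$. As $n\geq2$, we can choose $\xi$ with both $\xi$ and $J\xi$ orthogonal to $\nu(x)$; then the lower bound and \eqref{xi} give $1\leq C(E+M^2\cF)$. If $\xi$ is parallel to $\nu(x)$, then \eqref{xi} applies to $J\xi$, and the upper bound gives $|\nabla D_\xi u|^2\leq C(1+E+M^2\cF)$. Together with \eqref{xi}, this proves \eqref{E0}.

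Finally, $L\psi=2E+2\sum_aX_av\,L(X_av)$ and $|X_av|\leq CM$. Now \eqref{Lpsi} follows from \eqref{LX}, \eqref{E0} and Young's inequality.
\end{proof}

\emph{From here to the end of \S\ref{ss:C2}, constants may also depend on $M$.} By \eqref{Lv} and \eqref{glaeser}, for all $\eta,d_1>0$ we have
\begin{equation}\label{small}
|X_ah|\leq\eta+C_\eta\cF\ \text{ on }\Omega,\qquad|Dh|^2\leq\eta+C_{\eta,d_1}\cF\ \text{ on }\{d\geq d_1\}.
\end{equation}
Hence \eqref{Lpsi} becomes
\begin{equation}\label{Lpsi2}
L\psi\geq E+c_1(1+E_0)-C\cF .
\end{equation}

\begin{lem}\label{lem:barrier}
Let $X$ be a $C^2$ vector field and $f\in C^2(\Ob)$, with $Xv\leq f$ on $\p\Omega$. Then
\[
Xv\leq f+C_X(1+\|D^2f\|_\infty)\,d\quad\text{in }\Omega.
\]
In particular, $|X_av|\leq Cd$ and $\psi\leq Cd^2$.
\end{lem}

\begin{proof}
By \eqref{LX}, $L(Xv)\geq-C(1+E_0)$. By \eqref{Lpsi2} and \eqref{Lv}, the function
\[
Xv-f+C_1\psi-C_2(1+\|D^2f\|_\infty)v
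\]
is a subsolution of $L$ for $C_2\gg C_1\gg1$. It is nonpositive on $\p\Omega$, hence in $\Omega$. Now use $\psi\geq0$ and \eqref{C0}.
\end{proof}

\subsection{Second Order Estimate}\label{ss:C2}

We first reduce the estimate to the boundary.

\begin{prop}\label{prop:global}
Suppose that $u$ is smooth in $\Omega$. Then $\|A\|\leq C$ on $\Ob$, where $C$ depends also on $\max_{\p\Omega}\|A\|$.
\end{prop}

\begin{proof}
\emph{Step 1.} We claim that for each $\Lambda\geq1$ there are a function $0\leq\Psi\leq1$ and controlled constants $N,c_0>0$ such that
\begin{equation}\label{coercive}
L(\Psi-Nv)\geq\Lambda\big(|\nabla\Psi|^2+|Dh|^2\big)+2c_0 .
\end{equation}
Choose $\rho_1>0$ with $c_1\rho_1^2\geq2\Lambda\|Dh\|_\infty^2$. Since $\psi\leq Cd^2$, there are $d_1>0$ and $\rho_0\in(0,\rho_1)$ such that $16\Lambda\rho_1^2\psi\leq1$ on $\{d\leq2d_1\}$ and $16\Lambda\rho_0^2\psi\leq1$ on $\Omega$. Take a smooth function $\rho_0\leq\rho\leq\rho_1$, equal to $\rho_1$ on $\{d\leq d_1\}$ and to $\rho_0$ on $\{d\geq2d_1\}$. Set $\Psi=\rho^2\psi$, so that $16\Lambda\Psi\leq1$. Then
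\[
\begin{aligned}
L\Psi&\geq\rho^2(E+c_1)-C\sqrt{\cF E}-C\cF\geq\rho^2\big(\tfrac12E+c_1\big)-C\cF,\\
\Lambda|\nabla\Psi|^2&\leq8\Lambda\Psi\rho^2E+C\cF\leq\tfrac12\rho^2E+C\cF,\\
\Lambda|Dh|^2&\leq\tfrac12c_1\rho^2+C\cF .
\end{aligned}
\]
The last line holds on $\{d\leq d_1\}$ by the choice of $\rho_1$, and elsewhere by \eqref{small}. Now \eqref{coercive} follows from \eqref{Lv}, with $c_0=c_1\rho_0^2/4$ and $N$ large.

\emph{Step 2.} Let $W=b+\Psi-Nv$, with $b=\log S$ as in Lemma~\ref{lem:third}. The constant $\Lambda$ will depend only on $n$, and so do the constants written $C_n,C_n'$. On $\{S>1\}$,
\[
\sum_k\frac{|b_k|^2}{S\mu_k}\leq C_n\big(|\nabla W|^2+|\nabla\Psi|^2\big)+\frac{CN^2}S .
\]
Choose $W_0\geq0$ so large that $\Omega_0=\{W>W_0\}$ is compactly contained in $\Omega$ and $S$ is large on $\Omega_0$. For $\Lambda\geq C_n$, Lemma~\ref{lem:third} and \eqref{coercive} give, on $\Omega_0$,
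\[
LW\geq\frac1V\re\sum_k\p_k(VZ^k)-C_n|\nabla W|^2+(\Lambda-C_n)|Dh|^2+c_0 .
\]
Multiply by $\Phi V$, where $\Phi=e^{pW}-e^{pW_0}$, and integrate by parts over $\Omega_0$. By \eqref{div} and the bound on $Z$, the terms produced are $p\,e^{pW}|\nabla W|^2V$ and errors at most $C_np\,e^{pW}|Dh||\nabla W|V$. Hence there is $p_*(n)\geq4$ such that for all $p\geq p_*$,
\begin{equation}\label{energy}
\int_{\Omega_0}\Big[\frac p2e^{pW}|\nabla W|^2+\Phi\big((\Lambda-C_n)|Dh|^2+c_0\big)\Big]V\leq C_n'\,p\int_{\Omega_0}e^{pW}|Dh|^2V .
\end{equation}

\emph{Step 3.} Let $\chi=2n/(2n-1)$. Fix $q_0(n)\geq p_*+n$ such that $\chi(q-n-2)\geq\sqrt\chi\,q$ for all $q\geq q_0$. Take $\Lambda=C_n+2C_n'q_0$, and put $U=e^{\max(W,W_0)}$. On $\Omega_0$ we have $1\leq V\leq CU^n$ and $|DW|^2\leq CU^2|\nabla W|^2$.

Use \eqref{energy} with $p=q_0$. On $\{W\geq W_0+1\}$ we have $\Phi\geq\frac12e^{pW}$, so there the right side is absorbed by the left. On the rest of $\Omega_0$ its integrand is bounded. Therefore $\int_\Omega U^{q_0}\leq C$.

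For general $p\geq p_*$, \eqref{energy} gives $\int_\Omega|DU^{p/2-1}|^2\leq Cp^2\int_\Omega U^{p+n}$. With $q=p+n$, the embedding $W^{1,2}(\Omega)\subset L^{2\chi}(\Omega)$ yields
\[
\|U\|_{L^{\chi(q-n-2)}}\leq\big(Cq^2\big)^{\frac1{q-n-2}}\|U\|_{L^q}^{\frac q{q-n-2}} .
\]
Iterate with $q_{j+1}=\chi(q_j-n-2)$. The $q_j$ grow geometrically, so $\prod_jq_j/(q_j-n-2)$ and $\sum_jq_j^{-1}\log q_j$ converge. Hence $\sup U\leq C$, which bounds $S$.
\end{proof}

\begin{prop}\label{prop:bdry}
We have $\|A\|\leq C$ on $\p\Omega$.
\end{prop}

\begin{proof}
For $x$ near $\p\Omega$, let $T_x$ be the kernel of $\xi\mapsto\sum_id_i\xi^i$. This is the tangent space of the level set of $d$ in the real case, and its complex tangent space in the complex case. A prime denotes the restriction of a Hermitian form to $T_x$.

Let $w=\nu v|_{\p\Omega}$, so that $0\leq w\leq C_0$. On $\p\Omega$ we have $D^2v(\xi,\xi)=w\,D^2d(\xi,\xi)$ for real tangent vectors $\xi$. In particular,
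\[
A'=(\Al+w\,\cH d)' .
\]
Since $|X_av|\leq Cd$, the mixed derivatives $D^2u(\xi,\nu)$ are bounded on $\p\Omega$, and $w$ has bounded Lipschitz constant. So only the normal entry of $A$ is not yet controlled, and it is bounded below because $\tr A\geq0$. Set
\[
\theta=n\frac\pi2-h=\vartheta(A),\qquad\Gamma(x,s)=\vartheta\big((\Al+s\,\cH d)'(x)\big).
\]
Both are $C^1$ functions. By Lemma~\ref{lem:block}, it suffices to bound from below the positive number
\[
m=\min_{x\in\p\Omega}\big(\theta(x)-\Gamma(x,w(x))\big).
\]
Suppose the minimum is attained at the origin. We may assume that $m\leq\delta$.

\emph{Step 1: an upper bound for $w$.} At the origin,
\[
\vartheta(\Al'-\delta I)<\vartheta(\Al-\delta I)\leq\theta-\delta\leq\vartheta(A')<\pi .
\]
Apply Lemma~\ref{lem:cone}(3) in dimension $n-1$; for $n=2$ the statement needed is trivial. With $G'=(I+A'^2)^{-1}$ we get
\[
w(0)\,\p_s\Gamma(0,w(0))=\tr G'(\Al'-A')\geq\delta\tr G'\geq c .
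\]
So $\p_s\Gamma(0,w(0))\geq c$. The function $\Gamma(x,w(x))-\theta(x)$ on $\p\Omega$ is largest at $0$. Expand $\Gamma$ and $\theta$ to first order and use the Lipschitz bound for $w$. After enlarging $\omega$, we find an affine function $\ell$, with $\ell(0)=w(0)$ and $|D\ell|\leq C$, such that on $\p\Omega$
\[
w(x)\leq\ell(x)+|x|\,\omega(|x|)\leq\ell(x)+\omega(r)\Big(r+\frac{|x|^2}r\Big)\qquad\text{for every }r>0 .
\]
The second inequality uses the concavity of $\omega$.

\emph{Step 2: an upper bound for $v$.} Let $r$ be small. Apply Lemma~\ref{lem:barrier} with $X=\nu$ and with $f$ the right side above. It gives $\nu v\leq\ell+Cr\omega(r)$ on $\{|x|\leq2r,\ d\leq r^2\}$. Integrating along normal segments,
\begin{equation}\label{vupper}
v\leq\big(\ell+C_3r\omega(r)\big)d\qquad\text{on }\Omega_r:=\{x\in\Omega:|x|<r,\ d<r^2\}.
\end{equation}

\emph{Step 3: the second barrier.} Let $0<\kappa\leq\frac12$, let $r$ be so small that $C_3\omega(r)\leq\kappa$, and set
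\[
B=(\ell-\kappa r)d+\frac{2\kappa}rd^2+r|x|^2 .
\]
Where $d=0$ we have $B\geq0=v$. Where $d=r^2$ we have $B\geq(\ell+\kappa r)d$. On the part of $\p\Omega_r$ where $|x|=r$ we have $r|x|^2\geq rd$, so again $B\geq(\ell+\kappa r)d$. By \eqref{vupper}, $B\geq v$ on $\p\Omega_r$. On the other hand, $B(0)=v(0)$ and $\nu B(0)=w(0)-\kappa r<\nu v(0)$. Hence $v-B$ has a positive maximum at some $x\in\Omega_r$, and there $A\leq\hat A:=\Al+\cH B$.

Decompose $\hat A$ with respect to $T_x$. Its tangential block is $(\Al+w(0)\cH d)'(x)+O(r)$. Its mixed entries are bounded, and its normal entry is at most $4\kappa/r+C$. These bounds do not depend on $\kappa$ or $r$. By Lemma~\ref{lem:block},
\[
\theta(0)+Cr\geq\theta(x)\geq\vartheta(\hat A)\geq\Gamma(0,w(0))-Cr+\frac{cr}{\kappa+r}.
\]
Thus $m\geq r\big(\frac c{\kappa+r}-C\big)$. Choosing first $\kappa$ and then $r$ small gives $m\geq r$.
\end{proof}

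\subsection{Solving the Equation}\label{ss:solve}

\begin{prop}\label{prop:C2a}
Assume \eqref{strict}, with $h\in C^1(\Ob)$ and $h\geq\Theta$. If $u\in C^{2,1/2}(\Ob)$ solves \eqref{DP}, then $\|u\|_{C^{2,\alpha}(\Ob)}\leq C$ for each $\alpha<1$, where $C$ depends also on $\alpha$ and $M$. In the cases covered by Proposition~\ref{prop:grad}, $M$ obeys the bound given there.
\end{prop}

\begin{proof}
Choose smooth $h_k\geq h$ converging to $h$ in $C^1(\Ob)$, with a common modulus of continuity for $Dh_k$ comparable to $\omega$. The implicit function theorem gives solutions $u_k\to u$ in $C^{2,1/2}(\Ob)$, which are smooth in $\Omega$. So we may assume that $u$ is smooth in $\Omega$. Propositions~\ref{prop:global} and \ref{prop:bdry} then give $|A|\leq R$ in the Frobenius norm.

For each trace-free Hermitian $B$ with $|B|\leq R$, let $B_x$ be the unique matrix $B+tI$ with $F(B_x)=h(x)$. These matrices are uniformly bounded and uniformly Lipschitz in $x$. By Lemma~\ref{lem:cone}(3),
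\[
\min_B\ \tr\big[(I+B_x^2)^{-1}(\cH u-B_x)\big]=0,
\]
the minimum being attained at the trace-free part of $\cH u(x)$. In both settings this is a uniformly elliptic Bellman equation for the real Hessian of $u$, with Lipschitz coefficients. We use Safonov's theorem \cite{S}: for such an equation there is $\alpha_0>0$ such that, if $\p\Omega$ and $\phi$ are $C^{2,\alpha_0}$, the solution is bounded in $C^{2,\alpha_0}(\Ob)$ in terms of the data.

The operator $L$ now has uniformly H\"older coefficients. Flatten the boundary by a $C^3$ map, apply the linear $W^{2,p}$ estimates to tangential difference quotients, and recover the double normal derivative from the equation. Together with the interior estimates, this bounds $u$ in $W^{3,p}(\Omega)$ for all $p<\infty$, and hence in $C^{2,\alpha}(\Ob)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:real} and \ref{thm:complex}(a)]
Put $h_t=(1-t)F(\Al)+th$. Then $h_t\in C^1(\Ob)$ and $h_t\geq h$. The set of $t\in[0,1]$ for which the problem with phase $h_t$ has a solution in $C^{2,1/2}(\Ob)$ is open, by the implicit function theorem. It contains $0$, and so it contains an interval $[0,t_0]$ with $t_0>0$. For $t\geq t_0$, \eqref{strict} holds for $h_t$ with a uniform $\delta$. Proposition~\ref{prop:C2a} then shows that the set is closed, so it contains $1$. For smooth data, Schauder theory gives smoothness.
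\end{proof}

\section{The Complex Dirichlet Problem at the Critical Phase}\label{sec:complex}

Let $\Omega\subset\C^n$ and $h\in C^{1,1}(\Ob)$, with $h\geq\Theta$. After decreasing $\delta$, we may assume that \eqref{strict} holds for $h+\tau$ whenever $0<\tau\leq\delta$. By Theorem~\ref{thm:complex}(a) there are solutions $u^\tau$ with phase $h+\tau$, and $u^\tau\in C^3(\Omega)$ by Schauder theory. By comparison,
\[
\ul\leq u^{\tau_0}\leq u^\tau\leq\overline u\qquad\text{for }\tau\leq\tau_0.
\]
It remains to bound $Du^\tau$ uniformly. We write $u=u^\tau$ and $\epsilon=h+\tau-\Theta$. Constants in this section do not depend on $\tau$ or $M$. Since $\omega(t)\leq Ct$, taking $t=\sqrt\epsilon$ and $t=\min(d,\sqrt\epsilon)$ in \eqref{glaeser} gives
\begin{equation}\label{glaeser2}
|X_ah|\leq C\sqrt\epsilon,\qquad|Dh|\leq C\sqrt\epsilon+\frac\epsilon d .
\end{equation}

\subsection{Stability}

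For phases which are merely continuous and attain the critical value, comparison can fail for viscosity solutions \cite{Br}. The next lemma depends on \eqref{glaeser2}.

\begin{lem}\label{lem:stab}
For every $\eta>0$ there is $\tau_0>0$ such that $u^\tau-u^{\tau_0}\leq\eta$ for all $\tau\leq\tau_0$.
\end{lem}

\begin{proof}
Let $\tilde u=u^{\tau_0}$ and $0<s\leq\frac12$. We will choose $\kappa$ small and independent of $s$, then $\sigma$ small, and then $\tau_0$. Let $(x,y)$ maximize
\[
\Xi(x,y)=(1-s)u(x)+s\ul(x)-\tilde u(y)-\kappa s\log\Big(1+\frac{|x-y|^2}{\sigma^2}\Big)
\]
over $\Ob\times\Ob$. Put $r=|x-y|$ and $t=(\sigma^2+r^2)/(2\kappa s)$. Since $\max\Xi\geq-C$, we have $\sigma^2+r^2\leq\sigma^2e^{C/(\kappa s)}$. So, by the choice of $\sigma$, we may assume that $t\leq s$ and that $r/s^2$ is as small as we wish.

If $d(x)\leq s$, then $\max\Xi\leq\overline u(x)-\ul(y)\leq Cs$. Restricting $\Xi$ to the diagonal gives $u-\tilde u\leq Cs$ on $\Omega$, which proves the lemma for small $s$. We now exclude the case $d(x)>s$, in which both points are interior.

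Put $B_\varsigma=(1-\varsigma)A(x)+\varsigma\Al(x)$, $B=B_s$ and $Y=\cH\tilde u(y)$. The complex Hessian of $\log(\sigma^2+|z|^2)$ is at most $(\sigma^2+|z|^2)^{-1}I$. Hence, at the maximum,
\[
\langle B\xi,\xi\rangle-\langle Y\zeta,\zeta\rangle\leq\frac1{2t}|\xi-\zeta|^2\leq\frac1t|\xi-\zeta|^2\qquad(\xi,\zeta\in\C^n).
\]
Taking $\zeta=0$ gives $tB\leq\frac12I$. Taking $\xi=(I-tB)^{-1}\zeta$ gives $Y\geq B(I-tB)^{-1}$. For an eigenvalue $\mu$ of $B$,
\[
\arctan\frac\mu{1-t\mu}-\arctan\mu=\int_0^t\frac{\mu^2\,dt'}{(1-t'\mu)^2+\mu^2}.
\]
This is nonnegative, and it is at least $t/5$ if $|\mu|\geq1$. So $F(Y)\geq F(B)$, and $F(Y)\geq F(B)+t/5$ if $\|B\|\geq1$.

Next we bound $F(B)$ from below; here $h$, $\epsilon$ and $\Al$ are evaluated at $x$. By convexity, $F(B_\varsigma)\geq h+\tau$. If $F(B_\varsigma)\geq F(\Al-\delta I)$ for some $\varsigma\leq s$, then convexity gives $F(B)\geq h+\tau+\delta$. Otherwise Lemma~\ref{lem:sub} applies to $B_\varsigma$ and gives
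\[
\frac d{d\varsigma}F(B_\varsigma)\geq c\big(\epsilon+\tr(I+B_\varsigma^2)^{-1}\big),\qquad0\leq\varsigma\leq s .
\]
So $F(B)\geq h+\tau+cs\epsilon$. If moreover $\|B\|<1$, then all the $B_\varsigma$ are bounded, and $F(B)\geq h+\tau+cs$. Since $t\leq s$, in every case
\[
F(Y)\geq h(x)+c_2(s\epsilon+t).
\]
On the other hand, by \eqref{glaeser2} and the smallness of $r/s^2$,
\[
\begin{aligned}
F(Y)=h(y)+\tau_0&\leq h(x)+\tau_0+Cr\sqrt\epsilon+\frac{r\epsilon}s+Cr^2\\
&\leq h(x)+\tau_0+c_2s\epsilon+C_4\frac{r^2}s .
\end{aligned}
\]
The constants $c_2$ and $C_4$ do not depend on $s$, $\kappa$, $\sigma$ or $\tau_0$, and $r^2/s\leq2\kappa t$. With $\kappa=c_2/(4C_4)$ we obtain $\tau_0\geq c_2t/2\geq c_2\sigma^2/(4\kappa s)$. This is false for small $\tau_0$.
\end{proof}

\subsection{Gradient Estimate}

\begin{prop}\label{prop:cgrad}
The quantity $M=1+\max|Du^\tau|$ is bounded as $\tau\to0$.
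\end{prop}

\begin{proof}
We first prove a bound which is useful very near $\p\Omega$. By \eqref{Lpsi} and \eqref{glaeser2}, $L\psi\geq c-CM^2(\cF+\epsilon)$. By \eqref{Lv}, the function $\pm u_{x_a}+C_1\psi-C_2M^2v$ is then a subsolution of $L$ for $C_2\gg C_1\gg1$. The maximum principle and \eqref{C0} give
\begin{equation}\label{layer}
|Du|\leq C+CM^2d .
\end{equation}

Let $\eta>0$ be a small constant, to be chosen, and fix $\tau_0$ as in Lemma~\ref{lem:stab}. For $\tau\leq\tau_0/2$ put $\tilde v=u-u^{\tau_0}$. Then $0\leq\tilde v\leq\min(\eta,C_0d)$. Apply Lemma~\ref{lem:sub} with $\cH u^{\tau_0}$ in place of $\Al$. It gives $\tilde c\in(0,\frac12]$, depending on $\tau_0$ but not on $\tau$, such that
\[
-L\tilde v\geq\tilde c\,\cF\quad\text{always},\qquad-L\tilde v\geq\tfrac12\epsilon\quad\text{if }\cF\leq\tilde c .
\]
In particular, $\tilde v>0$ in $\Omega$.

Suppose that $M$ is large, and consider a maximum point of $|Du|^2-M^2\sqrt{\tilde v}$. As $\eta$ is small, $|Du|\geq M/2$ at this point. By \eqref{layer} we have $d\geq c/M$, so the point is interior. Since $-\sqrt{\,\cdot\,}$ is convex, at this point
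\[
0\geq2E_0-2M|Dh|+\frac{M^2}{2\sqrt{\tilde v}}(-L\tilde v).
\]
If $\cF\geq\tilde c$, this gives $\tilde c^{\,2}M^2\leq CM$, and we are done. If $\cF\leq\tilde c$, then $2E_0\geq1$ by Lemma~\ref{lem:tan}, and \eqref{glaeser2} gives $2M|Dh|\leq1+C_5M^2\epsilon+2M\epsilon/d$. Dividing by $\epsilon>0$, we obtain
\[
\frac{M^2}{4\sqrt{\tilde v}}\leq C_5M^2+\frac{2M}d .
\]
The constant $C_5$ does not depend on $\eta$, so we may require $8C_5\sqrt\eta\leq1$. Then $Md\leq16\sqrt{\tilde v}\leq16\sqrt{C_0d}$, that is, $M^2d\leq C$. Together with $d\geq c/M$, this gives $M\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}(b)]
By Propositions~\ref{prop:cgrad} and \ref{prop:C2a}, the $u^\tau$ are bounded in $C^{2,\alpha}(\Ob)$ for each $\alpha<1$. Their limit as $\tau\to0$ solves \eqref{DP}. For smooth data, Schauder theory gives smoothness.
\end{proof}

\section{Examples}\label{sec:examples}

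We now prove Theorem~\ref{thm:sharp}. In items (2)--(5) the domain is uniformly convex. A subsolution is then obtained by adding a large multiple of a uniformly convex defining function to a $C^2$ extension of $\phi$.

\subsection{Subcritical Phase}

Let $\varrho=|x|$ in the real case and $\varrho=|z|^2$ in the complex case. For $u=U(\varrho)$, put $p=U'$ in the real case and $p=\varrho U'$ in the complex case. The eigenvalues of $\cH u$ are $p/\varrho$, with multiplicity $n-1$, and $dp/d\varrho$.

Take $\Omega=\{1<|x|<2\}$, a constant $h<\Theta$, and $\phi=\Lambda|x|^2$. For large $\Lambda$, the function $\Lambda|x|^2$ is a subsolution. By uniqueness, any solution is radial. Then
\[
(n-1)\arctan(p/\varrho)<h+\frac\pi2<(n-1)\frac\pi2,
\]
so $U'$ is bounded above independently of $\Lambda$. But $U$ must increase by $3\Lambda$ across the annulus. For large $\Lambda$ this is impossible, which proves (1).

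\subsection{Singularities at the Boundary}

Fix a constant $h_0\in(\Theta,n\frac\pi2)$. Let $\theta=n\frac\pi2-h_0$ and $p_0=\cot\frac\theta{n-1}$, and solve
\[
\frac{d\varrho}{dp}=\tan\big(\theta-(n-1)\arccot(p/\varrho)\big),\qquad\varrho(p_0)=1 .
\]
Then $\varrho'(p_0)=0$ and $\varrho''(p_0)=(n-1)/(1+p_0^2)>0$. On the branch $p>p_0$, therefore, $p$ is an analytic function of $\sigma=\sqrt{\varrho-1}$, with positive derivative at $\sigma=0$. Integrating, we obtain a solution of $F(\cH u_0)=h_0$ just outside the unit sphere, of the form
\[
u_0=U_1(\varrho)+\sigma^3U_2(\varrho),\qquad U_1,U_2\text{ analytic},\quad U_2>0 .
\]
Its largest eigenvalue tends to infinity as $\varrho\to1$.

Let $\mathcal B$ be a small ball touching the unit sphere from outside at $x_0$. Then $\sigma\geq c|x-x_0|$ on $\mathcal B$, and $\sigma^2$ is a smooth function on $\p\mathcal B$ comparable to $|x-x_0|^2$. Hence $u_0|_{\p\mathcal B}\in C^{2,1}$. By uniqueness in $C^2(\mathcal B)\cap C(\overline{\mathcal B})$, these boundary values admit no solution in $C^2(\overline{\mathcal B})$. This proves (2).

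For (3), let $g$ be the quadratic defining function of $\mathcal B$. For small $\kappa>0$ set
\[
\Omega=\{x\in\mathcal B:g+\kappa\sigma^3U_2<0\}.
\]
Then $x_0\in\p\Omega$, and on $\p\Omega$ the function $u_0$ equals the smooth function $U_1-g/\kappa$. Near $x_0$ use coordinates $(x',t)$ with $t=\varrho-1$. In these coordinates $g=e\cdot(Q(x')-t)$, where $e>0$ and $Q$ are smooth and $Q$ is comparable to $|x'|^2$. The equation of $\p\Omega$ is $\sigma\sqrt{1-\kappa\sigma U_2/e}=\sqrt Q$. By the implicit function theorem, it can be written
\[
t=Q+\kappa Q^{3/2}k(x',\sqrt Q,\kappa),\qquad k\text{ smooth}.
\]
So $\p\Omega$ is a $C^{2,1}$-small perturbation of $\p\mathcal B$, and in particular it is uniformly convex. Uniqueness gives (3), as before.

For (4), take $\Omega=\mathcal B$, and let $\Pi$ be the radial projection onto $\p\mathcal B$ from its center. Let $\zeta$ be a standard cutoff function at scale $r$, equal to $1$ near $x_0$. Set
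\[
f=\zeta\cdot(\sigma^3U_2)\circ\Pi,\qquad u=u_0-f,\qquad h=F(\cH u).
\]
Then $f\in C^{2,1}(\Ob)$, and $|D^2f|\leq C\min(r,|x-x_0|)$. The boundary values of $u$ are smooth, while $\cH u$ is unbounded. For small $r$, the function $h$ is uniformly close to $h_0$, and
\[
h=h_0+\arg\det\big(I-\ii\,R\,\cH f\big),\qquad R=(I+\ii\,\cH u_0)^{-1}.
\]
The eigenvalues of $R$ are $(1+\ii\,p/\varrho)^{-1}$ and $\varrho'/(\varrho'+\ii)$, where $\varrho'=d\varrho/dp$, and its eigenspaces depend smoothly on $x$. So $R$ is a smooth function of $(\sigma,x)$, and $|DR|\leq C/\sigma$. Since $|\cH f|\leq C\sigma$, the product $R\,\cH f$ is Lipschitz, and so is $h$. Uniqueness gives (4).

\subsection{An Interior Singularity in the Complex Case}

Let $q=(1-\alpha)/2$. If $N$ is a positive definite Hermitian form on $\C^n$, the Cauchy--Schwarz inequality gives
\[
q^2N(z)^{q-1}N(\xi)\leq\cH(N^q)(z)[\xi]\leq qN(z)^{q-1}N(\xi)\qquad(z\neq0).
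\]
Write $z=(z',z_n)$, choose $\mu>0$ with $2\mu^q<q^2$, and set
\[
u_0=|z|^{2q}-\frac2q\big(\mu|z'|^2+|z_n|^2\big)^q,\qquad A_0=\cH u_0 .
\]
Since $\mu|z|^2\leq\mu|z'|^2+|z_n|^2\leq|z|^2$, we have
\[
A_0[(\xi',0)]\geq(q^2-2\mu^q)|z|^{2q-2}|\xi'|^2,\qquad A_0[e_n]\leq-q|z|^{2q-2}.
\]
So, away from $0$, the matrix $A_0$ has $n-1$ positive eigenvalues and one negative eigenvalue. By the Schur complement formula, $(A_0^{-1})_{nn}<0$.

Let $u(z)=u_0(z',\kappa z_n)$ and $A=\cH u$. Then $A$ has the same signature as $A_0$, and
\[
\tr A^{-1}(z)=\Big(\sum_{j<n}(A_0^{-1})_{jj}+\kappa^{-2}(A_0^{-1})_{nn}\Big)(z',\kappa z_n).
\]
By homogeneity and compactness, we can fix $\kappa>0$ so small that this is negative for all $z\neq0$. The matrix $A^{-1}$ is smooth away from $0$ and homogeneous of degree $1+\alpha$, so it extends to a $C^{1,\alpha}$ function. Therefore
\[
h:=F(A)=\Theta-F(A^{-1})=\Theta-\tr A^{-1}+O(|z|^{3+3\alpha})
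\]
is $C^{1,\alpha}$. On a small closed ball $\Ob$ centered at $0$ it satisfies $\Theta\leq h<n\frac\pi2$, and $h=\Theta$ only at $0$. The boundary values $\phi=u|_{\p\Omega}$ are smooth.

Suppose that $w\in C^2(\Omega)\cap C(\Ob)$ solves \eqref{DP} with these data. The function $u$ is homogeneous of degree $2q<1$. It is positive on $\{z_n=0\}\setminus\{0\}$ and negative on $\{z'=0\}\setminus\{0\}$. Hence $u-w$ has neither a local maximum nor a local minimum at $0$, and in particular it is not constant. By the strong maximum principle on $\Omega\setminus\{0\}$, both of its extreme values are attained on $\p\Omega$, where it vanishes. This contradiction proves (5), and completes the proof of Theorem~\ref{thm:sharp}. \qed

\end{document}
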